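\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cl}{{\rm cl}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Time ordering and bound states]{Majorization for Time-Ordered
Functions of Matrices and the Number of Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}

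\begin{abstract}
We prove that a non-negative convex function of a time-ordered sum of Hermitian
matrices is dominated in trace norm by the same function of the sums of their
ordered eigenvalues. In particular, Jensen's inequality survives time ordering
for every convex function, which answers a question of Frank, Lieb and
Seiringer. We deduce that the traces in Lieb's proof of the CLR bound can only
increase when a matrix-valued potential is replaced by its ordered eigenvalues
and a non-abelian gauge field is switched off. Lieb's scalar constants
therefore hold in this generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_A=(-i\nabla+A)^2$ act in $L^2(\R^d;\C^N)$, where the components of the
gauge field $A$ are smooth functions with values in the Hermitian $N\times N$
matrices. The reader may keep $A=0$ in mind. For a Hermitian matrix-valued
potential $V$ one is interested in the bounds
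\begin{equation}\label{eq:lt}
\tr (H_A-V)_-^\gamma\le R_{\gamma,d}\,L^\cl_{\gamma,d}
\int_{\R^d}\tr_{\C^N}\big[V_+(x)^{\gamma+d/2}\big]\,dx ,
\end{equation}
where $L^\cl_{\gamma,d}=(4\pi)^{-d/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+d/2)$ is
the semi-classical constant. For $\gamma=0$ the left side is the number of
negative eigenvalues, and the scalar case $N=1$, $d\ge3$ is the
Cwikel--Lieb--Rozenblum (CLR) bound \cite{C,L,R}. Matrix-valued potentials
became important through the work of Laptev and Weidl \cite{LW}, who used them
to carry constants from low to high dimensions. The CLR bound for such
potentials (with $A=0$) is due to Hundertmark \cite{H}. Frank, Lieb and
Seiringer \cite{FLS} then obtained $R_{0,d}\le10.332$ by adapting the
functional integral method of \cite{L}.

That method has two steps. A trace of the Birman--Schwinger operator is written
as an average of $f(\int V(\omega(s))\,ds)$ over Brownian loops $\omega$, and
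Jensen's inequality is applied on each loop. For matrices, as shown in
\cite{FLS}, the first step leads to a time-ordered function in the sense of
Feynman \cite{Fe}. Let $W_1,\ldots,W_n$ be Hermitian $N\times N$ matrices with
spectral decompositions $W_j=\sum_w w\,P_j(w)$, and let $C_0,\ldots,C_n$ be
arbitrary $N\times N$ matrices. We put
\begin{equation}\label{eq:deft}
\T f(W;C):=\sum_{w_1,\ldots,w_n} f(w_1+\cdots+w_n)\;
C_0P_1(w_1)C_1P_2(w_2)\cdots P_n(w_n)C_n ,
\end{equation}
and we write $\T f(W)$ when all $C_j=1$. The weights in \eqref{eq:deft} are not
positive, and their traces need not be real, so there is no evident reason for
convexity to help. In \cite{FLS} a Jensen inequality was derived from
H\"older's inequality when $f$ is a mixture of powers and exponentials. The
case of a general convex $f$, and in particular of the function $(\mu-a)_+$
used in \cite{L}, was left open.

We answer this question, and prove considerably more than was asked. Let
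$\lambda_1(W)\ge\cdots\ge\lambda_N(W)$ denote the eigenvalues of a Hermitian
matrix. We write $\|\cdot\|_{(r)}$ for the sum of the $r$ largest singular
values, $\|\cdot\|_1=\|\cdot\|_{(N)}$ for the trace norm and $\|\cdot\|_2$ for
the Hilbert--Schmidt norm.

\begin{theorem}\label{main}
Let $f:\R\to\R$ be convex, let $W_1,\ldots,W_n$ be Hermitian, let
$\|C_j\|\le1$ for all $j$, and put $\sigma_k:=\sum_{j=1}^n\lambda_k(W_j)$.
\begin{enumerate}
\item[(a)] If $f\ge0$, then
$$
\|\T f(W;C)\|_1\le\sum_{k=1}^N f(\sigma_k).
$$
\item[(b)] If $f$ is non-negative and non-decreasing, then for $r=1,\ldots,N$
$$
\|\T f(W;C)\|_{(r)}\le\sum_{k=1}^r f(\sigma_k).
$$
\item[(c)] With no further assumption on $f$,
$$
\re\tr\T f(W)\le\sum_{k=1}^N f(\sigma_k)\le\frac1n\sum_{j=1}^n\tr f(nW_j).
$$
\end{enumerate}
\end{theorem}

Part (c) is the inequality asked for in \cite{FLS}. (Only finitely many values
of $f$ enter, so it does not matter whether $f$ is given on $\R$ or on a
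half-line.) The bounds in terms of the $\sigma_k$ are attained by diagonal
matrices with decreasing entries. For $f(\mu)=e^\mu$, part (b) is the classical
weak majorization for the singular values of a product \cite{B}. The theorem
extends it to all non-negative increasing convex functions, with no loss and
uniformly in $n$.

The freedom to insert contractions $C_j$, together with the appearance of the
$\sigma_k$, allows us to compare matrix and scalar Schr\"odinger operators
\emph{before} Jensen's inequality is used. The setting is the following.
\begin{itemize}
\item $X$ is a $\sigma$-finite measure space and $H_0\ge0$ is self-adjoint in
$L^2(X)$. The operator $e^{-tH_0}$ has a symmetric kernel $p_t(x,y)$ which obeys
the semigroup law at every point, and $0\le p_t(x,y)\le c\,(1+t^{-\nu})$ for
some $c,\nu>0$.
\item $H\ge0$ is self-adjoint in $L^2(X;\C^N)$, and $e^{-tH}$ has a kernel with
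$\|e^{-tH}(x,y)\|\le p_t(x,y)$.
\item $V$ is a bounded measurable function on $X$ with values in the
non-negative $N\times N$ matrices, vanishing outside a set $\Omega$ of finite
measure. We put $v_k(x):=\lambda_k(V(x))$.
\end{itemize}
For a fixed $E>0$ the Birman--Schwinger operator is
$K(V,H):=V^{1/2}(H+E)^{-1}V^{1/2}$.

\begin{theorem}\label{comparison}
Let $f$ be a non-negative convex function on $[0,\infty)$ with $f(0)=0$, and let
\begin{equation}\label{eq:f}
F(\lambda):=\int_0^\infty f(\mu)\,e^{-\mu/\lambda}\,\frac{d\mu}\mu
\quad\text{for }\lambda>0,\qquad F(0):=0 .
\end{equation}
Then
\begin{equation}\label{eq:comparison}
\begin{split}
\tr F\big(K(V,H)\big)&\le\sum_{k=1}^N\tr F\big(K(v_k,H_0)\big)\\
&\le\int_0^\infty\frac{dt}t\,e^{-tE}\int_X p_t(x,x)\,\tr_{\C^N}f(tV(x))\,dx .
\end{split}
\end{equation}
\end{theorem}

The second inequality is Lieb's \cite{L}; for general positivity preserving
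semigroups see \cite{RS}. The first one is new. For a potential that is a
multiple of the identity matrix, a bound of Lieb's type in the presence of a
magnetic field is in \cite{RS}, and for non-abelian gauge fields in \cite{RSS}.
Since $H_A$ and $H_0=-\Delta$ fit the setting above \cite{HSU}, we obtain

\begin{corollary}\label{clr}
Let $\gamma\ge0$ and $\kappa:=\gamma+d/2>1$. Then \eqref{eq:lt} holds for all
$N$ and all $A$ with
\begin{equation}\label{eq:constant}
R_{\gamma,d}\le\inf_{a>0}\ \Gamma(\kappa-1)\,a^{1-\kappa}
\left(\int_a^\infty\Big(1-\frac a\mu\Big)e^{-\mu}\,d\mu\right)^{-1}.
\end{equation}
In particular, $R_{0,3}\le6.85$ and $R_{0,4}\le6.04$.
\end{corollary}

These are exactly the constants that Lieb's method gives for $N=1$. (The figure
$6.87$ often quoted for $d=3$ comes from rounding $0.1156$ up to $0.116$.) They
improve the values $7.552$ and $6.328$ which Hundertmark, Kunstmann, Ried and
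Vugalter \cite{HKRV} obtained for matrix-valued potentials and $A=0$. For
$d\ge5$ the CLR constants of \cite{HKRV} are smaller than ours, and for
$\gamma\ge1/2$ much better constants follow from the sharp one-dimensional
inequalities in \cite{HLW,LW,ReS,O}. We do not determine the optimal CLR
constant, which for $d=3$ is at least $8/\sqrt3\approx4.62$ \cite{LT}. The main
contribution of this paper is Theorem \ref{main}, with the comparison principle
that follows from it.

The proof of Theorem \ref{main} makes no use of H\"older's inequality. When the
eigenvalues are integers, the time-ordered version of $(\mu-a)_+$ is the sum of
all blocks of a Hankel matrix. We bound this sum by the \emph{rank} of the
Hankel matrix, and ranks, unlike the weights in \eqref{eq:deft}, behave well
under non-commuting products. To reach Theorem \ref{comparison} we replace the
functional integral by an exact formula in discrete time.

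\section{A trace formula in discrete time}

We begin with two ways of computing \eqref{eq:deft} from a generating function.

\begin{example}\label{ex:integer}
Suppose that all eigenvalues of the $W_j$ are integers, and expand
\begin{equation}\label{eq:u}
U(z):=C_0\,z^{W_1}C_1\,z^{W_2}\cdots z^{W_n}C_n=\sum_{m\in\Z}U_mz^m .
\end{equation}
Since $z^{W_j}=\sum_wz^wP_j(w)$, we have $\T f(W;C)=\sum_mf(m)U_m$.
\end{example}

\begin{example}\label{ex:bernoulli}
Let $0\le q_j\le1$ be Hermitian matrices, and let $Q_j(s)$ be the spectral
projection of $q_j$ for the interval $(s,\infty)$. Then
$1-q_j+zq_j=\int_0^1z^{Q_j(s)}\,ds$. Hence, if $U_m$ denotes the coefficient of
$z^m$ in $C_0(1-q_1+zq_1)C_1\cdots(1-q_n+zq_n)C_n$, then
$$
\sum_mg(m)U_m=\int_{[0,1]^n}\T g\big(Q_1(s_1),\ldots,Q_n(s_n);C\big)\,ds .
$$
\end{example}

In the setting of Theorem \ref{comparison}, fix $\epsilon,M>0$ with
$\epsilon M\|V\|_\infty\le1$. Let $\tau(x,y)$ be the kernel of
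$T:=e^{-\epsilon(H+E)}$, put $q:=\epsilon MV$, and let $Q(x,s)$ be the spectral
projection of $q(x)$ for $(s,\infty)$. Our substitute for the Birman--Schwinger
operator is
$$
K_\epsilon(V,H):=\epsilon\,V^{1/2}\,T(1-T)^{-1}\,V^{1/2}.
$$
Note that $\|T\|\le e^{-\epsilon E}<1$ and that
\begin{equation}\label{eq:hs}
\|V^{1/2}T\|_2^2\le N\|V\|_\infty\int_\Omega p_{2\epsilon}(x,x)\,dx<\infty .
\end{equation}

\begin{proposition}\label{trace}
Let $g\ge0$ satisfy $g(0)=g(1)=0$ and $g(m)=O(m)$ as $m\to\infty$, and let
\begin{equation}\label{eq:g}
G(\lambda):=\sum_{m=2}^\infty\frac{g(m)}m
\left(\frac{M\lambda}{1+M\lambda}\right)^m .
\end{equation}
Then
\begin{equation}\label{eq:traceformula}
\tr G\big(K_\epsilon(V,H)\big)=\sum_{n=2}^\infty\frac1n
\int_{X^n}dx\int_{[0,1]^n}ds\ \tr_{\C^N}\T g(W;C),
\end{equation}
where $W_j=Q(x_j,s_j)$, $C_0=1$ and $C_j=\tau(x_j,x_{j+1})$ for $1\le j\le n$,
with $x_{n+1}=x_1$.
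\end{proposition}

\begin{proof}
We have $MK_\epsilon=q^{1/2}T(1-T)^{-1}q^{1/2}$, so the resolvent identity gives
$$
Z:=\frac{MK_\epsilon}{1+MK_\epsilon}
=q^{1/2}\,T\big(1-(1-q)T\big)^{-1}q^{1/2}
=\sum_{l=0}^\infty q^{1/2}\,T\big((1-q)T\big)^l\,q^{1/2}.
$$
By \eqref{eq:hs} the series converges absolutely in the Hilbert--Schmidt norm.
For $n\ge2$ let $b_{n,m}$ be the coefficient of $z^{m-1}$ in the polynomial
$$
\tr\Big[q^{1/2}\,T\big((1-q+zq)T\big)^{n-1}q^{1/2}\Big].
$$
Multiplying out $Z^m$ and collecting the terms with $n$ factors $T$, we find
$\tr Z^m=\sum_{n\ge m}b_{n,m}$ for $m\ge2$. Since $\|1-q+zq\|\le1$ for $|z|=1$,
Cauchy's estimate gives
$|b_{n,m}|\le\|q^{1/2}T\|_2^2\,e^{-\epsilon E(n-2)}$. We may therefore
interchange the sums and obtain
\begin{equation}\label{eq:sums}
\tr G(K_\epsilon)=\sum_{n=2}^\infty\sum_{m=2}^n\frac{g(m)}m\,b_{n,m}.
\end{equation}

For a non-empty set $I\subset\{1,\ldots,n\}$ let
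$$
J(I):=\int_{X^n}\tr_{\C^N}\big[\omega_1\,\tau(x_1,x_2)\,\omega_2\,
\tau(x_2,x_3)\cdots\omega_n\,\tau(x_n,x_1)\big]\,dx ,
$$
where $\omega_j=q(x_j)$ for $j\in I$ and $\omega_j=1-q(x_j)$ otherwise. The
integral of the modulus is at most $N\int_\Omega p_{n\epsilon}(x,x)\,dx$, and
$J(I)$ is invariant under cyclic shifts of $I$. The trace of a product of two
Hilbert--Schmidt operators is the integral of the product of their kernels, so
$$
b_{n,m}=\sum_{|I|=m,\ 1\in I}J(I)=\frac mn\sum_{|I|=m}J(I).
$$
The inner sum in \eqref{eq:sums} thus equals $n^{-1}\sum_Ig(|I|)J(I)$. By
Example \ref{ex:bernoulli} this is the $n$-th term of \eqref{eq:traceformula}.
\end{proof}

\section{Convexity and time ordering}

This section contains the proof of Theorem \ref{main}. On
$\ell^2(\{0,1,\ldots\};\C^N)$ let $S(x_0,x_1,\ldots):=(x_1,x_2,\ldots)$ be the
backward shift, and for finitely supported sequences let
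$\Sigma x:=\sum_ix_i\in\C^N$. The first lemma is a form of the classical formula
for the reproducing kernel of a model space (see \cite{P} for background). We
include its short proof.

\begin{lemma}\label{dimension}
If $\mathcal L$ is a finite-dimensional space of finitely supported sequences
with $S\mathcal L\subset\mathcal L$, then
$\big\|\Sigma|_{\mathcal L}\big\|_2^2=\dim\mathcal L$.
\end{lemma}

\begin{proof}
Let $B:=S|_{\mathcal L}$, which is a nilpotent operator on $\mathcal L$, and
define $D:\mathcal L\to\C^N$ by $Dx:=x_0$. From $\|x\|^2=|x_0|^2+\|Bx\|^2$ we
get $D^*D=1-B^*B$. Moreover $\Sigma|_{\mathcal L}=D(1-B)^{-1}$. Hence
\begin{align*}
\big\|\Sigma|_{\mathcal L}\big\|_2^2
&=\tr\big[(1-B^*)^{-1}(1-B^*B)(1-B)^{-1}\big]\\
&=\tr\big[(1-B)^{-1}+(1-B^*)^{-1}-1\big].
\end{align*}
As $B$ is nilpotent, each of the three operators in the last line has trace
$\dim\mathcal L$.
\end{proof}

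Given a Laurent polynomial $U(z)=\sum_mU_mz^m$ with matrix coefficients and
$a\in\Z$, consider the block Hankel matrix and its rank,
$$
\Gamma_a:=\big(U_{a+1+i+j}\big)_{i,j\ge0},\qquad d_a:=\rank\Gamma_a .
$$
Only finitely many blocks of $\Gamma_a$ are non-zero. Let $\Pi_b$ be the
projection in $L^2(\{|z|=1\};\C^N)$ onto the span of the powers $z^m$ with
$m>b$, and let $\Pi_b^\perp=1-\Pi_b$. Up to a relabeling of the bases,
\begin{equation}\label{eq:hankel}
\Gamma_a=\Pi_a\,U\,\Pi_0^\perp ,
\end{equation}
where $U$ acts by multiplication.

The following proposition is the key step. For $N=1$ and $l=0$ it amounts to
Fej\'er's theorem that Ces\`aro means do not increase the supremum norm.

\begin{proposition}\label{fejer}
Assume that $\|U(z)\|\le1$ for $|z|=1$. Then for all integers $a$, $l\ge0$ and
$1\le r\le N$,
$$
\Big\|\sum_m(m-a)_+\,U_m\Big\|_{(r)}\le rl+d_{a+l}.
$$
\end{proposition}

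\begin{proof}
By \eqref{eq:hankel}, $\|\Gamma_a\|\le1$. We have
$S\Gamma_a=\Gamma_{a+1}=\Gamma_aS^*$. Therefore $\mathcal K:=\ran\Gamma_a$ is
invariant under $S$, and $S^l\mathcal K=\ran\Gamma_{a+l}$. It follows that
$\mathcal K_l:=\mathcal K\cap\ker S^l$ is invariant under $S$ as well and has
codimension $d_{a+l}$ in $\mathcal K$.

Let $Y:=\Sigma|_{\mathcal K}$. Applying Lemma \ref{dimension} to $\mathcal K$
and to $\mathcal K_l$ and subtracting, we find
$\|Y|_{\mathcal K\ominus\mathcal K_l}\|_2^2=d_{a+l}$. Sequences in
$\mathcal K_l$ have at most $l$ non-zero entries, so
$\|Y|_{\mathcal K_l}\|^2\le l$. For every orthogonal projection $P$ of rank $r$
in $\C^N$ we conclude that
\begin{equation}\label{eq:y}
\|PY\|_2^2\le rl+d_{a+l}.
\end{equation}
The adjoint $\Gamma_a^*$ is the Hankel matrix formed from the $U_m^*$, and the
corresponding ranks are the same. Hence \eqref{eq:y} also holds for
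$\tilde Y:=\Sigma|_{\ran\Gamma_a^*}$.

There are $(m-a)_+$ pairs $i,j\ge0$ with $a+1+i+j=m$. Thus
$$
\sum_m(m-a)_+U_m=\sum_{i,j\ge0}U_{a+1+i+j}=Y\,\Gamma_a\,\tilde Y^* .
$$
(For the last step, note that $\tilde Y^*e$ is the projection onto
$\ran\Gamma_a^*$ of the sequence $(e,\ldots,e,0,\ldots)$ with sufficiently many
entries $e$.) The norm $\|Y\Gamma_a\tilde Y^*\|_{(r)}$ is the maximum of
$|\tr\Theta Y\Gamma_a\tilde Y^*|$ over partial isometries $\Theta$ of rank $r$.
By the Schwarz inequality,
$$
|\tr\Theta Y\Gamma_a\tilde Y^*|\le\|\Gamma_a\|\,\|\Theta^*\Theta Y\|_2\,
\|\Theta\Theta^*\tilde Y\|_2 ,
$$
and the assertion follows from \eqref{eq:y}.
\end{proof}

It remains to count ranks.

\begin{lemma}\label{rank}
Let the $W_j$ have integer eigenvalues and let $U$ be given by \eqref{eq:u}.
Then $d_a\le\sum_{k=1}^N(\sigma_k-a)_+$ for all $a\in\Z$.
\end{lemma}

\begin{proof}
For Laurent polynomials $U',U''$ and integers $b,b',b''$ we insert
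$1=\Pi_{b'}^\perp+\Pi_{b'}$ between the two factors and obtain
$$
\rank\big(\Pi_b\,U'U''\,\Pi_{b''}^\perp\big)\le
\rank\big(\Pi_b\,U'\,\Pi_{b'}^\perp\big)+
\rank\big(\Pi_{b'}\,U''\,\Pi_{b''}^\perp\big).
$$
Constant matrices commute with the $\Pi_b$. On an eigenvector of $W_j$ with
eigenvalue $w$, the factor $z^{W_j}$ shifts all powers by $w$, and so
$\rank(\Pi_{b+a_j}z^{W_j}\Pi_b^\perp)=\tr(W_j-a_j)_+$. Together with
\eqref{eq:hankel} this gives
\begin{equation}\label{eq:rank}
d_a\le\sum_{j=1}^n\tr(W_j-a_j)_+
\end{equation}
for any integers $a_j$ with $a_1+\cdots+a_n=a$.

With the conventions $\lambda_0=+\infty$ and $\lambda_{N+1}=-\infty$, choose
$0\le h\le N$ such that $\sigma_{h+1}\le a\le\sigma_h$. We can then take the
$a_j$ so that $\lambda_{h+1}(W_j)\le a_j\le\lambda_h(W_j)$ for every $j$. The
right side of \eqref{eq:rank} becomes
$\sum_{k\le h}(\sigma_k-a)=\sum_k(\sigma_k-a)_+$.
\end{proof}

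\begin{proof}[Proof of Theorem \ref{main}]
If we keep orthonormal eigenbases of the $W_j$ fixed, both sides of (a) and (b)
are continuous functions of the eigenvalues. We may therefore assume that the
eigenvalues are rational and, after rescaling $f$ and the $W_j$, that they are
integers. The function $U$ in \eqref{eq:u} satisfies $\|U(z)\|\le1$ for $|z|=1$,
and $U_m=0$ unless $\sigma_N\le m\le\sigma_1$.

Let $a\in\Z$ and $f_a(\mu):=(\mu-a)_+$. We use Example \ref{ex:integer},
Proposition \ref{fejer} with $l=(\sigma_r-a)_+$, and Lemma \ref{rank} to get
\begin{equation}\label{eq:hinge}
\|\T f_a(W;C)\|_{(r)}\le rl+\sum_{k=1}^N(\sigma_k-a-l)_+
=\sum_{k=1}^rf_a(\sigma_k).
\end{equation}
Replacing each $W_j$ by $-W_j$ turns $\sigma_k$ into $-\sigma_{N+1-k}$. Hence
(a) also holds for the functions $(a-\mu)_+$. Parts (a) and (b) hold for $f=1$,
since $\T1=C_0C_1\cdots C_n$ is a contraction.

Now let $f\ge0$ be convex, and let $m_0$ minimize $f$ among the integers in
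$[\sigma_N,\sigma_1]$. On these integers
$$
f(m)=f(m_0)+\sum_{a\ge m_0}\alpha_a(m-a)_++\sum_{a\le m_0}\beta_a(a-m)_+
$$
with finitely many coefficients $\alpha_a,\beta_a\ge0$. Part (a) follows from
the triangle inequality. If $f$ is non-decreasing, we can take $m_0=\sigma_N$
and all $\beta_a=0$, and (b) follows from \eqref{eq:hinge}.

To prove (c), choose an affine function $\ell\le f$. Since $\T1(W)=1$ and the
time-ordered version of $\mu\mapsto\mu$ is $\sum_jW_j$, we have
$\tr\T\ell(W)=\sum_k\ell(\sigma_k)$. The first inequality in (c) is obtained by
applying (a) to $f-\ell$. The second one is the ordinary Jensen inequality
$f(\sigma_k)\le n^{-1}\sum_jf(n\lambda_k(W_j))$, summed over $k$.
\end{proof}

\section{Proof of Theorem \ref{comparison} and Corollary \ref{clr}}

Every $f$ in Theorem \ref{comparison} is an integral of the functions
$(\mu-a)_+$, $a\ge0$, with respect to a non-negative measure. All three
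quantities in \eqref{eq:comparison} are linear in $f$. By Tonelli's theorem, and
by monotone convergence as $a\downarrow0$, it suffices to treat
$f(\mu)=(\mu-a)_+$ with $a>0$.

\emph{Step 1: approximation of the operator.} Let $K=K(V,H)$ and
$K_\epsilon=K_\epsilon(V,H)$. The inequalities
$0\le x^{-1}-\epsilon(e^{\epsilon x}-1)^{-1}\le\epsilon/2$, valid for $x>0$,
give
\begin{equation}\label{eq:approx}
0\le K-K_\epsilon\le\epsilon\|V\|_\infty/2 .
\end{equation}
By \eqref{eq:hs}, $\|K_\epsilon\|_2^2=O(\epsilon^{-\nu})$ as $\epsilon\to0$.
Hence $K$ is compact and has $O(\epsilon^{-\nu-2})$ eigenvalues larger than
$\epsilon\|V\|_\infty$. We fix an integer $p>\nu+2$. Then $\tr K^p<\infty$, and
the same is true for each $K(v_k,H_0)$.

\emph{Step 2: approximation of the function.} For $M\ge2p/a$ let
$$
g(m):=\Big(\frac mM-a\Big)_+,\qquad
f_M(\mu):=e^{-M\mu}\sum_{m=0}^\infty g(m)\frac{(M\mu)^m}{m!}.
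$$
Thus $f_M(\mu)$ is the mean of $g$ with respect to the Poisson distribution with
parameter $M\mu$. The function $f_M$ is convex, because $f_M''/M^2$ is the mean
of the second difference of $g$. The variance of the Poisson distribution gives
$|f_M(\mu)-f(\mu)|\le(\mu/M)^{1/2}$. For integers $m\ge0$ we have
$g(m)\le(2/a)^{p-1}M^{-p}\,m(m-1)\cdots(m-p+1)$, and therefore
\begin{equation}\label{eq:dom}
0\le f_M(\mu)\le(2/a)^{p-1}\mu^p .
\end{equation}
Let $F_M$ be the transform \eqref{eq:f} of $f_M$. Term by term integration shows
that $F_M$ is the function $G$ in \eqref{eq:g}. It is continuous and increasing.
By \eqref{eq:dom}, $F_M(\lambda)\le(2/a)^{p-1}\Gamma(p)\lambda^p$ and $F_M\to F$
pointwise. Using \eqref{eq:approx} and dominated convergence in the sum over
eigenvalues, we conclude that
\begin{equation}\label{eq:limit}
\tr F(K)=\lim_{M\to\infty}\ \lim_{\epsilon\to0}\ \tr F_M(K_\epsilon),
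\end{equation}
and likewise for each pair $(v_k,H_0)$.

\emph{Step 3: the first inequality.} Let $\epsilon M\|V\|_\infty\le1$ and
$\tau_0(x,y):=e^{-\epsilon E}p_\epsilon(x,y)$. By assumption, $\tau(x,y)$ is
$\tau_0(x,y)$ times a contraction. The $k$-th eigenvalue of the projection
$Q(x,s)$ is
$$
\chi_k(x,s):=\begin{cases}1&\text{if }\epsilon Mv_k(x)>s,\\
0&\text{otherwise.}\end{cases}
$$
Since $g$ is convex and non-negative, Theorem \ref{main}(a) bounds the modulus
of the integrand in \eqref{eq:traceformula} by
\begin{equation}\label{eq:scalar}
\sum_{k=1}^N\ \prod_{j=1}^n\tau_0(x_j,x_{j+1})\ \,
g\Big(\sum_{j=1}^n\chi_k(x_j,s_j)\Big).
\end{equation}
The $k$-th term here is exactly the integrand in \eqref{eq:traceformula} for the
scalar pair $(v_k,H_0)$. Hence
$$
\tr F_M\big(K_\epsilon(V,H)\big)\le\sum_{k=1}^N
\tr F_M\big(K_\epsilon(v_k,H_0)\big),
$$
and \eqref{eq:limit} gives the first inequality in \eqref{eq:comparison}.

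\emph{Step 4: the second inequality.} This is Lieb's argument, transcribed to
discrete time. As functions of $s\in[0,1]^n$, the $\chi_k(x_j,s_j)$ are
independent Bernoulli variables with means $\epsilon Mv_k(x_j)$. A convex
function $h$ on the non-negative integers satisfies
$h(m)\ge h(0)+m(h(1)-h(0))$, with equality for $m=0,1$. Consequently the mean of
$g$ does not decrease when we replace these variables, one at a time, by
independent Poisson variables with the same means. Using also the convexity of
$f_M$, we find
$$
\int_{[0,1]^n}g\Big(\sum_j\chi_k(x_j,s_j)\Big)ds
\le f_M\Big(\epsilon\sum_jv_k(x_j)\Big)
\le\frac1n\sum_jf_M\big(n\epsilon v_k(x_j)\big).
$$
We insert this into \eqref{eq:traceformula} and apply the semigroup law:
$$
\tr F_M\big(K_\epsilon(v_k,H_0)\big)\le\sum_{n=2}^\infty
\frac{e^{-n\epsilon E}}n\int_\Omega p_{n\epsilon}(x,x)\,
f_M\big(n\epsilon v_k(x)\big)\,dx .
$$
The right side is a Riemann sum for the integral over $t>0$ and $x\in\Omega$ of
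$t^{-1}e^{-tE}p_t(x,x)f_M(tv_k(x))$. This function is continuous in $t$, since
$p_t(x,x)=\|e^{-(t-\delta)H_0/2}p_{\delta/2}(x,\cdot)\|^2$ for $0<\delta<t$. By
\eqref{eq:dom} it is bounded by a constant times $e^{-tE/2}$, uniformly in $x$
and $M$. We let $\epsilon\to0$ and then $M\to\infty$, and sum over $k$. This
completes the proof of Theorem \ref{comparison}. \qed

\begin{proof}[Proof of Corollary \ref{clr}]
The kernel of $e^{-tH_A}$ is bounded in norm by that of $e^{t\Delta}$
\cite{HSU}, so Theorem \ref{comparison} applies with
$p_t(x,x)=(4\pi t)^{-d/2}$. We take $f(\mu)=(\mu-a)_+$. Let $\mathcal N(E)$ be
the number of eigenvalues of $H_A-V$ below $-E$. If $V$ is non-negative and
bounded and has compact support, the Birman--Schwinger principle and
\eqref{eq:comparison} give
\begin{equation}\label{eq:bs}
\mathcal N(E)\le\frac1{F(1)}\int_0^\infty\frac{dt}t\,
\frac{e^{-tE}}{(4\pi t)^{d/2}}\int_{\R^d}\tr_{\C^N}f(tV_+(x))\,dx .
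\end{equation}
For general $V$ we first replace $V$ by $V_+$ and then approximate $V_+$ by its
restrictions to the sets $\{|x|\le l,\ \|V_+(x)\|\le l\}$. A finite-dimensional
subspace on which the form of $H_A-V_++E$ is negative keeps this property for
large $l$, so \eqref{eq:bs} remains valid.

If $\gamma=0$ we let $E\to0$, and if $\gamma>0$ we integrate \eqref{eq:bs}
against $\gamma E^{\gamma-1}dE$. Since
$\int_0^\infty f(tv)\,t^{-\kappa-1}dt=a^{1-\kappa}v^\kappa/(\kappa(\kappa-1))$,
in both cases
$$
\tr(H_A-V)_-^\gamma\le\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}}\,
\frac{a^{1-\kappa}}{\kappa(\kappa-1)F(1)}
\int_{\R^d}\tr_{\C^N}\big[V_+(x)^\kappa\big]\,dx .
$$
This is \eqref{eq:constant}. For $\kappa=3/2$ and $a=1/4$ one has
$F(1)=0.51773\ldots$, which gives $6.847\ldots$. For $\kappa=2$ and $a=3/5$ one
has $F(1)=0.27618\ldots$, which gives $6.034\ldots$.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:comparison} depends on the special form
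\eqref{eq:f} of $F$. It fails for general convex increasing $F$, and for the
counting function itself. Take $X=\{1,2,3\}$, $E=1/2$ and
$(H_0+E)^{-1}=(2^{-|x-y|})_{x,y}$. Then $H_0\ge0$ has non-positive off-diagonal
entries, so its semigroup preserves positivity. Let $N=2$, $H=H_0\otimes1$,
$V(1)={\rm diag}(1,0)$, $V(2)=1$ and $V(3)={\rm diag}(0,1)$. The non-zero
eigenvalues of $K(V,H)$ are $\frac32,\frac32,\frac12,\frac12$, while those of
the two scalar operators together are $(9\pm\sqrt{33})/8$, $\frac34$ and $1$.
The inequality is violated by $F(\lambda)=(\lambda-1)_+$ and by the indicator
function of $(\frac54,\infty)$.
\end{remark}

\begin{remark}
The constant obtained from a convex function $f$ is a quotient of two positive
linear functionals of $f$. It is therefore smallest for one of the functions
$(\mu-a)_+$, and \eqref{eq:constant} is the best that this argument can give.
The remaining gap to the optimal constant is already present for $N=1$. None of
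it is caused by non-commutativity.
\end{remark}

\end{document}
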